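\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}
\numberwithin{equation}{thm}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\kU}{\mathbf{kU}}
\newcommand{\KU}{\mathbf{KU}}
\newcommand{\kl}{\mathbf{k}_\ell}
\newcommand{\BS}{\mathbf{BS}^2_\ell}
\newcommand{\Jl}{\mathbf J_\ell}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
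\DeclareMathOperator{\Fun}{Fun}

\begin{document}

\title{A short proof of the Stable Adams Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R50, 55P47, 55Q50}
\keywords{stable Adams conjecture, $J$-homomorphism, Galois symmetry}

\begin{abstract}
We give a short proof of the complex Stable Adams Conjecture as formulated by
Friedlander. The method is Sullivan's Galois symmetry, and the only theorem taken
from algebraic geometry is Artin's comparison of \'etale and singular cohomology.
We need no reduction to positive characteristic, no classification of sectioned
fibrations, and no rigidity theorem in algebraic $K$-theory. The proof rests on two
observations. Affine spaces with doubled origin form a family of spheres with a
strictly associative and commutative algebraic product, and the base points of such
a family can be recovered from its product.
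\end{abstract}

\maketitle

\section{Introduction}

The Adams Conjecture \cite{Ad} asserts that, once a prime $p$ is inverted, applying
the Adams operation $\psi^p$ to a vector bundle does not change its stable spherical
fibration. Both $\psi^p$ and the $J$-homomorphism come from maps of spectra, and the
Stable Adams Conjecture asks that $J\circ\psi^p=J$ hold for these maps. The first
formulation \cite{F80} turned out to be false, because the homotopy cannot respect
orientations (see \cite{BhK}). The corrected formulation is the main theorem of
Friedlander's papers \cite{F23}, \cite{F26}. Our purpose is to prove it more simply.

Let $\kU$ be the connective complex $K$-theory spectrum. Let $G_\ell(S^{2n})$ be the
monoid of pointed self-equivalences of the $\bZ/\ell$-completed $2n$-sphere, and let
$\BS$ be the connective spectrum associated to $\coprod_{n\ge0}BG_\ell(S^{2n})$ under
smash product. The following is proved in Section \ref{sec:stable}.

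\begin{thm}\label{thm:main}
For distinct primes $p$ and $\ell$, the two maps of spectra
\[
\Jl,\ \ \Jl\circ(\psi^p)_\ell\ :\ \kU_\ell\times_{H\bZ_\ell}H\bZ\ \longrightarrow\ \BS
\]
are homotopic.
\end{thm}

The oriented version follows on applying the functor $\tau_{\ge2}$, which kills
$\pi_0$ and $\pi_1$.

\begin{cor}
The maps $\tau_{\ge2}\kU_\ell\to\tau_{\ge2}\BS$ induced by $\Jl$ and by
$\Jl\circ(\psi^p)_\ell$ are homotopic.
\end{cor}

Every proof of Theorem \ref{thm:main} known to us descends from the \'etale methods
of Quillen \cite{Q} and Sullivan \cite{Su}. Friedlander combines rigid \'etale
homotopy types in characteristics $0$ and $p$ with a classification theorem for
sectioned fibrations of $\cF$-spaces. Bhattacharya and Kitchloo \cite{BhK} prove an
$\ell$-local version with similar tools. Bachmann, Burklund and Xu
\cite[Rem.~4.10]{BBX} point out a proof within motivic homotopy theory. The shortest
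earlier argument, and the closest to ours, is due to Clausen \cite[\S\S2, 4]{Cl}. He
uses \'etale homotopy theory to show that the completed $J$-homomorphism on the
algebraic $K$-theory of the discrete field $\bC$ is invariant under
$\operatorname{Aut}(\bC)$. He then passes to topological $K$-theory by Suslin's
theorem \cite{Sus}, and recognizes the Adams operations by the Goerss--Hopkins
uniqueness theorem for $E_\infty$-ring automorphisms. Our proof uses neither of these
two theorems. The little \'etale homotopy theory that it does use is derived in
Section \ref{sec:galois} from Artin's comparison theorem.

The strategy is Sullivan's: write the universal sphere bundle in terms of schemes
over $\bQ$, and let an automorphism of $\bC$ act on its completion. To reach spectra,
one must do this compatibly with smash products and base points, which is where the
errors recorded in \cite{BhK} and \cite{F23} arose. We model the $2n$-sphere by
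affine $n$-space with its origin doubled, for which the product is evident
(Construction \ref{con:D}). We then ignore base points altogether, since they can be
recovered from the product (Proposition \ref{prop:base}). The resulting self-map of
$K$-theory is identified with $\psi^p$ by its effect on one line bundle.

Throughout, $p\neq\ell$ are primes and $\bZ_\ell$ is the ring of $\ell$-adic integers.
We use the language of \cite{HTT} and \cite{HA}: $\cS$ and $\cS_*$ are the
$\infty$-categories of spaces and of pointed spaces, with the cartesian and the smash
product. A topological space, Hausdorff or not, is regarded as an object of $\cS$
through its singular complex. It is the colimit in $\cS$ of the \v Cech nerve of any
open cover, or of any surjective local homeomorphism onto it \cite{DI}.

\section{Algebraic spheres}\label{sec:spheres}

\begin{defn}
A \emph{multiplicative family} of $\bQ$-schemes is a sequence $X=(X_n)_{n\ge0}$ with
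actions of $GL_n$ on $X_n$ and $GL_m\times GL_n$-equivariant products
$X_m\times X_n\to X_{m+n}$. The products must be associative, have a unit in $X_0$,
and satisfy $y\cdot x=\tau(x\cdot y)$, where the permutation matrix $\tau$
interchanges the two blocks. Multiplicative families of topological spaces are
defined in the same way, using $GL_n(\bC)$. A map of such families is an
\emph{equivalence} if it is a weak equivalence for each $n$.
\end{defn}

The basic example is the family $\bC^+$ of one-point compactifications $(\bC^n)^+$.
Its product is concatenation of vectors, with $\infty\cdot x=x\cdot\infty=\infty$.

\begin{construct}\label{con:D}
Let $D_n$ be the smooth, non-separated $\bQ$-scheme obtained by gluing two copies
$D_n^0$ and $D_n^1$ of $\bA^n$ along $\bA^n-\{0\}$. The group $GL_n$ acts linearly on
both charts. For $i,j\in\{0,1\}$, define
\[
D_m^i\times D_n^j\ \longrightarrow\ D_{m+n}^{\min(i,j)}
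\]
to be the identification $\bA^m\times\bA^n=\bA^{m+n}$. On the overlap of two of these
four charts, one of the two vectors is non-zero, so the overlap is sent into
$\bA^{m+n}-\{0\}$. The four maps therefore glue to a morphism
$D_m\times D_n\to D_{m+n}$. This makes $D=(D_n)$ a multiplicative family, whose unit
is the point $D_0^1$.
\end{construct}

The scheme $D_n$ is a familiar model of a sphere in $\bA^1$-homotopy theory (compare
\cite{ADF}). The use of $\min$, here and in the next proof, is adapted from
Friedlander's product on mapping cones \cite[\S2]{F23}.

\begin{prop}\label{prop:sphere}
The multiplicative families $D(\bC)$ and $\bC^+$ are joined by a chain of
equivalences.
\end{prop}

\begin{proof}
Write $V=\bC^n$ and $o=(0,\frac12)\in V\times[0,1]$. Set
\[
P_n=\bigl(V\times[0,1]\bigr)-\{o\},\qquad
Q_n=\bigl(V^+\times[0,1]\,/\,V^+\times\{0\}\bigr)-\{o\}.
\]
Let $GL_n(\bC)$ act on the first coordinate, and put
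$(v,s)\cdot(w,t)=(v\cdot w,\min(s,t))$. A product of points other than $o$ is not
$o$, so $P$ and $Q$ are multiplicative families. Consider the maps of families
\[
D(\bC)\ \xleftarrow{\ a\ }\ P\ \xrightarrow{\ b\ }\ Q\ \xleftarrow{\ c\ }\ \bC^+ .
\]
Here $a(v,t)$ is the point $v$ of $D^1_n$ if $t>\frac12$ and of $D_n^0$ otherwise,
$b(v,t)=(v,t)$, and $c(v)=(v,1)$.

The preimages under $a$ of the two charts are the open sets
$\{v\ne0\text{ or }t>\frac12\}$ and $\{v\ne0\text{ or }t<\frac12\}$. They deform onto
$V\times\{1\}$ and $V\times\{0\}$, and meet in $(V-\{0\})\times[0,1]$. Thus $a$ is
continuous, and is a weak equivalence over each chart and over their intersection.
Hence it is a weak equivalence. The cone on $V^+$ is a ball with boundary
$V^+\times\{1\}$ and interior point $o$, so $c$ is a weak equivalence. Finally, $P_n$
and $Q_n$ are homotopy $2n$-spheres obtained by deleting $o$ from contractible
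spaces, and $b$ is a homeomorphism near $o$. By excision, $b$ is a homology
isomorphism, hence a weak equivalence.
\end{proof}

\section{$\bZ/\ell$-completions and Galois symmetry}\label{sec:galois}

We write $X\to X_\ell$ for Bousfield's localization of spaces with respect to
$H_*(-;\bZ/\ell)$, and call it \emph{completion}. The mod $\ell$ homology equivalences
are stable under colimits, and completion commutes with finite products and with
disjoint unions. We recall three further facts from \cite{Bo} and
\cite[III.5--6, VI.5]{BK}.

\begin{prop}\label{prop:BK}
Let $X$ be a connected simple space with finitely generated homotopy groups.
\begin{enumerate}
\item $X_\ell$ is the Bousfield--Kan $\bZ/\ell$-completion of $X$, and
$\pi_i(X_\ell)=\pi_i(X)\otimes\bZ_\ell$.
\item $X_\ell$ is the limit of a tower $\{K_s\}$ under $X$ with
$\varinjlim H^*(K_s;\bZ/\ell)\cong H^*(X;\bZ/\ell)$, in which each $K_s$ is connected
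and has finitely many non-trivial homotopy groups, all of them finite $\ell$-groups.
\item A simply connected space whose homotopy groups are finitely generated
$\bZ_\ell$-modules is complete.
\end{enumerate}
\end{prop}

In (2), $K_s$ is the $s$-th Postnikov section of the $s$-th stage of the
Bousfield--Kan tower. Our one input from algebraic geometry is the following theorem.
Its non-separated case follows from the separated case by Mayer--Vietoris.

\begin{thm}[Artin {\cite[XI.4.4]{SGA4}}]\label{thm:artin}
If $Y$ is a smooth scheme of finite type over $\bC$, the comparison map
$H^*_{et}(Y;\bZ/\ell)\to H^*(Y(\bC);\bZ/\ell)$ is an isomorphism.
\end{thm}

Let $\cV$ be the category of those $\bQ$-schemes that are disjoint unions of finite
products of the schemes $GL_n$ and $D_n$. The next proposition is Sullivan's Galois
symmetry \cite{Su}, stated as an automorphism of a functor to $\cS$ so that it applies
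to arbitrary diagrams. The proof uses the description of \'etale homotopy types by
constant sheaves (compare \cite[\S7.1.6]{HTT}, \cite{Ho}).

\begin{prop}\label{prop:galois}
The functor $\cV\to\cS$, $U\mapsto U(\bC)_\ell$, has a natural automorphism $\alpha$
which preserves each component and acts on $H^1(GL_1(\bC);\bZ/\ell^r)$ as
multiplication by $p$ for every $r$.
\end{prop}

\begin{proof}
The functor preserves disjoint unions, so it suffices to define $\alpha$ on connected
$U$. Then $X=U(\bC)$ is weakly equivalent to a product of unitary groups and simply
connected spheres, and Proposition \ref{prop:BK} applies to it.

Let $\cK\subset\cS$ be the smallest full subcategory that contains the spaces
$K(\bZ/\ell,j)$ and is closed under finite limits. It contains the spaces $K_s$ and
$K(\bZ/\ell^r,1)$, which are finite towers of principal $K(\bZ/\ell,j)$-fibrations.
A natural transformation between functors on $\cK$ that preserve finite limits is an
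equivalence as soon as it is one on each $K(\bZ/\ell,j)$. We use this principle twice.

First, it shows that $\varinjlim\Map(K_s,K)\simeq\Map(X,K)$ for $K\in\cK$. By the
Yoneda lemma, the space of natural transformations from $\Map(X,-)$ to the inclusion
$\iota:\cK\to\cS$ is therefore $\varprojlim K_s$. In other words, evaluation gives a
natural equivalence
\begin{equation}\label{eq:nat}
X_\ell\ \simeq\ \operatorname{Nat}\bigl(\Map(X,-),\,\iota\bigr).
\end{equation}

Second, let $\underline K$ be the constant sheaf of spaces with value $K\in\cK$ on the
\'etale site of smooth $\bC$-schemes of finite type. An \'etale cover gives a
surjective local homeomorphism on complex points, so $Y\mapsto\Map(Y(\bC),K)$ is a
sheaf on this site. The inclusion of constant maps thus extends to a natural map
\begin{equation}\label{eq:compare}
\underline K(Y)\ \longrightarrow\ \Map(Y(\bC),K).
\end{equation}
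Both sides preserve finite limits in $K$, because sheafification does. For
$K=K(\bZ/\ell,j)$, the map on $\pi_i$ is the comparison map in degree $j-i$
\cite[\S7.2.2]{HTT}. By Theorem \ref{thm:artin}, \eqref{eq:compare} is an equivalence
for all $K\in\cK$.

Now choose a field automorphism $\sigma$ of $\bC$ with $\sigma(\zeta)^p=\zeta$ for
every root of unity $\zeta$ of $\ell$-power order. Base change along $\sigma$ is an
auto-equivalence of the site, so it gives equivalences
$\underline K(Y)\simeq\underline K(\sigma^*Y)$, natural in $Y$ and $K$. For
$Y=U_\bC$ we have $\sigma^*Y\cong Y$, naturally in the $\bQ$-scheme $U$. By
\eqref{eq:compare}, we obtain an automorphism $\theta$ of $\Map(U(\bC),K)$, natural in
$U$ and $K$. By \eqref{eq:nat}, $\theta$ defines a natural automorphism $\alpha$ of
$U(\bC)_\ell$, and composition with $\alpha$ on
$\Map(U(\bC)_\ell,K)\simeq\Map(U(\bC),K)$ is $\theta$.

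It remains to take $U=GL_1$ and $K=K(\bZ/\ell^r,1)$, where $\theta$ is base change of
$\bZ/\ell^r$-torsors. The group $H^1$ is generated by the cover $t\mapsto t^{\ell^r}$,
with $1\in\bZ/\ell^r$ acting by $\zeta=e^{2\pi i/\ell^r}$. Its base change is the same
cover, with $1$ acting by $\sigma(\zeta)$. The monodromy $\zeta=\sigma(\zeta)^p$ is
now the action of $p$, so the class has been multiplied by $p$.
\end{proof}

\section{Fibrations of $\cF$-spaces}\label{sec:fib}

Let $\cF$ be the category of finite pointed sets $\langle k\rangle=\{0,1,\dots,k\}$.
An \emph{$\cF$-space} is a functor $B:\cF\to\cS$. It is \emph{special} if the maps
$B\langle k\rangle\to B\langle1\rangle^k$ are equivalences for all $k\ge0$. A special
$\cF$-space is the same as a symmetric monoidal $\infty$-groupoid, whose unit we
denote by $0$. It has an associated connective spectrum $\|B\|$ \cite{Se}. Its
levelwise completion $B_\ell$ is again special.

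Without base points, the classification of fibrations is formal and well known (see
\cite{Ra}).

\begin{prop}\label{prop:straight}
Let $B$ be a special $\cF$-space. Passage to fibers is an equivalence from special
$\cF$-spaces over $B$ to lax symmetric monoidal functors $B\to\cS$. It takes pull-back
along $B'\to B$ to composition with $B'\to B$.
\end{prop}

\begin{proof}
Let $B^\otimes\to\cF$ be the left fibration classified by $B$. Straightening
identifies $\cF$-spaces $T\to B$ with functors $F:B^\otimes\to\cS$, compatibly with
pull-back. The $\cF$-space $T$ is special exactly when the maps
$F(b_1,\dots,b_k)\to\prod F(b_i)$ are equivalences. Such functors $F$ are the lax
symmetric monoidal functors $B\to\cS$, by \cite[2.4.1.7]{HA}.
\end{proof}

The next proposition replaces the theory of sectioned fibrations. The idea is that
the base point of $S^0$ is an absorbing element, and multiplication by it locates the
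base point in every other fiber.

\begin{prop}\label{prop:base}
Let $B$ be a special $\cF$-space. Let $F,F':B\to\cS_*$ be lax symmetric monoidal
functors whose unit maps $S^0\to F(0)$ and $S^0\to F'(0)$ are equivalences. If $F$ and
$F'$ are equivalent as lax symmetric monoidal functors to $\cS$, then they are
equivalent as lax symmetric monoidal functors to $\cS_*$.
\end{prop}

\begin{proof}
For a pointed space $X$, let $X_+$ be $X$ with a new, disjoint base point, and let
$\epsilon:X_+\to X$ be the pointed map that is the identity on $X$. This is the counit
of a monoidal adjunction, so $X\mapsto X_+$ is lax symmetric monoidal and $\epsilon$
is a monoidal transformation. In particular, $R=(S^0)_+$ is a commutative algebra in
$\cS_*$ and each $X_+$ is an $R$-module. Explicitly, $R=\{1,z\}_+$ with $z^2=z$, and
$\epsilon:R\to S^0$ sends $z$ to the base point. We claim that the natural map
\begin{equation}\label{eq:point}
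X_+\wedge_RS^0\ \longrightarrow\ X
\end{equation}
is an equivalence. Both sides preserve colimits of weakly contractible diagrams, and
every pointed space is built from $S^0$ and $*$ by such colimits. The case $X=S^0$ is
clear. For $X=*$, the module $X_+=\{z\}_+$ is the retract of $R$ split off by $z$.
Hence $X_+\wedge_RS^0$ is the retract of $S^0$ split off by $\epsilon(z)$, which is a
point. This proves the claim.

Lax symmetric monoidal functors $B\to\cS_*$ are the commutative algebras in
$\Fun(B,\cS_*)$ under Day convolution \cite[2.2.6.9]{HA}. Each is an algebra over its
value at $0$, which acts objectwise. So we may form the pushout of commutative algebras
\[
\overline F=F_+\wedge_{F_+(0)}S^0,\qquad \overline F(b)=F(b)_+\wedge_RS^0 .
\]
The algebra $F_+$ depends only on the unpointed functor underlying $F$. So does the
map $F_+(0)\to S^0$, because $z$ is the only element of $F(0)$ other than the unit.
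Thus $\overline F\simeq\overline{F'}$. On the other hand, $\epsilon$ induces maps of
commutative algebras $\overline F\to F$ and $\overline{F'}\to F'$, and these are
equivalences by \eqref{eq:point}.
\end{proof}

We now recall Segal's construction \cite[\S2]{Se}, \cite{May}, in enough detail to see
that it is algebraic.

\begin{construct}\label{con:segal}
A multiplicative family $X$ defines a permutative category. Its objects are the pairs
$(n,x)$ with $x\in X_n$, its morphisms are the matrices $g:(n,x)\to(n,gx)$, and its
sum is $(m,x)\oplus(n,y)=(m+n,x\cdot y)$. Segal assigns to $\langle k\rangle$ the
groupoid of systems of objects $c_A$, indexed by the subsets $A\subset\{1,\dots,k\}$,
with $c_\emptyset$ the unit and with coherent isomorphisms
$c_A\oplus c_{A'}\cong c_{A\sqcup A'}$.

Such a system is freely specified by the objects $c_{\{i\}}=(n_i,x_i)$ and, for each
$A$ with $|A|\ge2$, a matrix $\bigoplus_{i\in A}c_{\{i\}}\to c_A$. A morphism out of it
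is freely specified by one matrix for each non-empty $A$. With
$n_A=\sum_{i\in A}n_i$, the $q$-simplices of the nerve are therefore
\begin{equation}\label{eq:nerve}
\coprod_{n_1,\dots,n_k\ge0}\Bigl(\ \prod_iX_{n_i}\times\prod_{|A|\ge2}GL_{n_A}\times
\prod_{A\ne\emptyset}GL_{n_A}^{\,q}\Bigr).
\end{equation}
All maps induced by $\cF\times\Delta^{op}$ are formed from matrix products, inverses,
block sums and permutations, together with the action and the product of $X$. For
$X=D$ and for $X=*$, formula \eqref{eq:nerve} thus defines a functor
$\cF\times\Delta^{op}\to\cV$.

Taking complex points if $X$ is algebraic, and then the colimit over $\Delta^{op}$,
gives a special $\cF$-space $\cB(GL,X)$. For $X=*$ we call it $\cB GL$. We have
$\cB GL\langle1\rangle=\coprod BGL_n(\bC)$ and $\|\cB GL\|=\kU$. The projection
\[
\pi_X:\cB(GL,X)\ \longrightarrow\ \cB GL
\]
is the Borel construction. Under Proposition \ref{prop:straight}, it corresponds to
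the functor $\bC^n\mapsto X_n$ with the given action and product. By
\eqref{eq:nerve}, an equivalence of families induces an equivalence over $\cB GL$.
\end{construct}

\section{The completed $J$-homomorphism}\label{sec:J}

Complete pointed spaces form a symmetric monoidal $\infty$-category under the product
$(X\wedge Y)_\ell$. Completion is symmetric monoidal, and the inclusion of complete
pointed spaces in $\cS_*$ is a fully faithful map of $\infty$-operads
\cite[2.2.1.9]{HA}. The spheres $S^{2n}_\ell$ and their pointed equivalences form a
special $\cF$-space $\cB G_\ell$, with
\[
\cB G_\ell\langle1\rangle=\coprod_{n\ge0}BG_\ell(S^{2n}),\qquad \|\cB G_\ell\|=\BS .
\]
The $J$-homomorphism is the map $\cJ:\cB GL\to\cB G_\ell$ given by the symmetric
monoidal functor $V\mapsto(V^+)_\ell$.

\begin{prop}\label{prop:J}
\begin{enumerate}
\item $\cJ$ extends uniquely to a map $\cJ_\ell:(\cB GL)_\ell\to\cB G_\ell$ of
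$\cF$-spaces.
\item The lax symmetric monoidal functor $(\cB GL)_\ell\to\cS$ underlying $\cJ_\ell$
corresponds to $(\pi_D)_\ell:\cB(GL,D)_\ell\to(\cB GL)_\ell$ under Proposition
\ref{prop:straight}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $i\ge2$ we have
$\pi_iBG_\ell(S^{2n})=\pi_{2n+i-1}(S^{2n})\otimes\bZ_\ell$. By Proposition
\ref{prop:BK}(3), each component of $Y=\cB G_\ell\langle k\rangle$ has a complete
universal cover. The components of $X=\cB GL\langle j\rangle$ and of $X_\ell$ are
simply connected. It follows that $\Map(X_\ell,Y)\simeq\Map(X,Y)$ for all $j$ and $k$.
The same then holds for the spaces of maps of $\cF$-spaces, which are limits of these.

(2) Let $T\to(\cB GL)_\ell$ correspond to the functor underlying $\cJ_\ell$. The
monoidal transformation $V^+\to(V^+)_\ell$ gives a map $\cB(GL,\bC^+)\to T$ covering
$\cB GL\to(\cB GL)_\ell$. Over $BGL_n(\bC)$, it is a mod $\ell$ equivalence on the
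simply connected base and on the fiber, hence on the total space. For $n\ge1$, the
part of $T\langle1\rangle$ over $BGL_n(\bC)_\ell$ is a fibration with a section and
with fiber $S^{2n}_\ell$, so it is complete by Proposition \ref{prop:BK}(3). For $n=0$
it consists of two points. As both $\cF$-spaces are special, $T$ is the completion of
$\cB(GL,\bC^+)$. Finally, $\pi_{\bC^+}\simeq\pi_D$ over $\cB GL$ by Proposition
\ref{prop:sphere}.
\end{proof}

The map of Theorem \ref{thm:main} is $\Jl=\|\cJ_\ell\|$. We write
$\kl=\|(\cB GL)_\ell\|$ for its source, which we now identify.

\begin{lemma}\label{lem:source}
The map $\kU\to\kl$ is a mod $\ell$ equivalence, and
$\kl\simeq\kU_\ell\times_{H\bZ_\ell}H\bZ$.
\end{lemma}

\begin{proof}
The deloopings in $\|B\|$ are geometric realizations of values of $B$. This gives the
first assertion, and with it a completion map $\kl\to\kU_\ell$. By the group
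completion theorem \cite{McS}, the map
$\bZ\times\varinjlim BGL_n(\bC)_\ell\to\Omega^\infty\kl$ is a homology equivalence.
Its source has simply connected components and its target is a loop space, so it is an
equivalence. Thus $\pi_0\kl=\bZ$, and $\pi_i\kl=\pi_i\kU\otimes\bZ_\ell$ for $i>0$.
The completion map is therefore $\bZ\subset\bZ_\ell$ on $\pi_0$ and an isomorphism in
all other degrees.
\end{proof}

\section{Adams operations}\label{sec:adams}

Let $\KU$ be periodic $K$-theory, and let $L$ be the tautological line bundle on
$\bC\bP^\infty=BGL_1(\bC)$. Since $p$ is a unit in $\bZ_\ell$, the operation $\psi^p$
is a self-map of the spectrum $\KU_\ell$. It is the identity on $\pi_0$, so it induces
a self-map $(\psi^p)_\ell$ of $\kl$, which sends $L$ to $L^{\otimes p}$. The following
lemma is a form of a classical fact about operations in $K$-theory (compare
\cite{AHS}, \cite{MST}).

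\begin{lemma}\label{lem:line}
A self-map $f$ of $\kl$ is determined up to homotopy by the image of $f(L)$ in
$\KU_\ell^0(\bC\bP^\infty)$.
\end{lemma}

\begin{proof}
The spectrum $\kl$ is connective, and the fiber of $\kl\to\kU_\ell$ is concentrated in
degree $-1$. Together with Lemma \ref{lem:source}, this gives
\[
[\kl,\kl]\ \hookrightarrow\ [\kl,\kU_\ell]\ \cong\ [\kl,\KU_\ell]\ \cong\ [\kU,\KU_\ell].
\]
Because $BU$ has only even cells, the groups
\[
\KU_*(\kU)\ \cong\ \kU_*(\KU)\ \cong\ \varinjlim_j\widetilde{\kU}_{*+2j}(\bZ\times BU)
\]
vanish in odd degrees. In the universal coefficient sequence \cite[IV.4.1]{EKMM}
\[
0\to\operatorname{Ext}(\KU_{-1}(\kU),\bZ_\ell)\to[\kU,\KU_\ell]\to
\Hom(\KU_0(\kU),\bZ_\ell)\to0,
\]
the first term is therefore zero. The map $L:\Sigma^\infty_+\bC\bP^\infty\to\kU$ is a
rational equivalence, since $L$ has Chern character $e^{c_1(L)}$. So
$\KU_0(\bC\bP^\infty)\to\KU_0(\kU)$ has torsion cokernel. As $\bZ_\ell$ is
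torsion-free, a homomorphism $\KU_0(\kU)\to\bZ_\ell$ is determined by its restriction
to $\KU_0(\bC\bP^\infty)$.
\end{proof}

\begin{construct}\label{con:Psi}
By Construction \ref{con:segal}, $\pi_D$ comes from a map between two
$\cF\times\Delta^{op}$-diagrams in $\cV$. We obtain $(\pi_D)_\ell$ from it by applying
$U\mapsto U(\bC)_\ell$, taking the colimit over $\Delta^{op}$, and completing again.
The natural automorphism $\alpha$ of Proposition \ref{prop:galois} therefore yields a
commutative square of special $\cF$-spaces whose horizontal maps are equivalences:
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\cB(GL,D)_\ell\ar[r]^{\widetilde\Psi}\ar[d]_{(\pi_D)_\ell}&
\cB(GL,D)_\ell\ar[d]^{(\pi_D)_\ell}\\
(\cB GL)_\ell\ar[r]^{\Psi}&(\cB GL)_\ell .
}}
\end{equation}
\end{construct}

\begin{prop}\label{prop:psi}
The self-maps $\|\Psi\|$ and $(\psi^p)_\ell$ of $\kl$ are homotopic.
\end{prop}

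\begin{proof}
The map $\Psi$ preserves the component $BGL_1(\bC)_\ell=K(\bZ_\ell,2)$. The skeletal
filtration of the bar construction gives an isomorphism
\[
H^2(BGL_1(\bC);\bZ/\ell^r)\ \cong\ H^1(GL_1(\bC);\bZ/\ell^r),
\]
under which $\Psi$ corresponds to $\alpha$. By Proposition \ref{prop:galois}, $\Psi$
acts on $K(\bZ_\ell,2)$ as multiplication by $p$. Hence $\|\Psi\|$ sends $L$ to
$L^{\otimes p}$, and Lemma \ref{lem:line} applies.
\end{proof}

\section{The Stable Adams Conjecture}\label{sec:stable}

The homotopy we want already exists before group completion.

\begin{prop}\label{prop:unstable}
The maps of $\cF$-spaces $\cJ_\ell,\ \cJ_\ell\circ\Psi:(\cB GL)_\ell\to\cB G_\ell$ are
homotopic.
\end{prop}

\begin{proof}
The square \eqref{eq:square} identifies $(\pi_D)_\ell$ with its own pull-back along
$\Psi$. By Propositions \ref{prop:straight} and \ref{prop:J}(2), $\cJ_\ell$ and
$\cJ_\ell\circ\Psi$ are equivalent as lax symmetric monoidal functors to $\cS$. Both
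send $0$ to $S^0$, so by Proposition \ref{prop:base} they are equivalent as lax
symmetric monoidal functors to $\cS_*$. Since both take complete values, they are then
equivalent as symmetric monoidal functors to complete pointed spaces. Such an
equivalence is a homotopy of maps to $\cB G_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:source} identifies the source with $\kl$. Propositions
\ref{prop:unstable} and \ref{prop:psi} give
\[
\Jl\ =\ \|\cJ_\ell\|\ \simeq\ \|\cJ_\ell\|\circ\|\Psi\|\ \simeq\ \Jl\circ(\psi^p)_\ell .
\qedhere
\]
\end{proof}

\section{Concluding remarks on earlier arguments}

In comparison with \cite{F23} and \cite{F26}, the scheme $D_n$ takes the place of the
simplicial algebraic spheres, and Propositions \ref{prop:straight} and
\ref{prop:base} take the place of the classification theorems. The product on $D$ has
no absorbing point, so the second of these propositions is what makes this model
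usable. Lemma \ref{lem:line} makes the Frobenius map, the Witt vectors and the base
change theorems unnecessary. Indeed, we used only that $p$ is a unit in $\bZ_\ell$,
and the same proof applies to $\psi^u$ for every $u\in\bZ_\ell^\times$.

In comparison with \cite{Cl}, we keep $GL_n$ as a scheme, as Sullivan and Friedlander
do, instead of passing to the discrete group of its complex points. No rigidity
theorem is then needed to return to topological $K$-theory, and the homotopy is
obtained before group completion. Artin's theorem, on which the earlier \'etale proofs
also rest, remains essential to our argument.

\end{document}
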